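\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rc}{\mathscr{R}}
\newcommand{\ov}{\overline}
\newcommand{\vmin}{v_{\mathrm{min}}}
\newcommand{\vmax}{v_{\mathrm{max}}}
\newcommand{\Pbox}{\textup{(P$\square$)}}
\newcommand{\Pspeed}{\textup{(P$\circledcirc$)}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A single-scale proof of the box criterion]{A single-scale proof of the box criterion for ballistic geometric motions in random environments}
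\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and Ingmanns showed that forced mean curvature flow in a planar random environment has an effective minimum speed on large scales, provided that thin boxes are traversed with sufficient probability. Their proof is an induction over scales and gives stretched exponential bounds. We give a short proof of their theorem, under the same hypotheses, which uses boxes of one size only. A Peierls estimate shows that every long front passes many `good' sites, and the comparison principle shows that a long front can stay at a good site only for a bounded time. Double counting then yields the speed. The argument also gives exponential bounds, and a minimum speed which is a universal multiple of the speed in the boxes.
\end{abstract}

\maketitle
{\small\textbf{MSC2020 subject classification:} 60K35, 53E10, 35R60}

\setcounter{tocdepth}{1}
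\tableofcontents

\section{Introduction}

We are concerned with conditions under which an interface, pushed through a random field of obstacles, advances at a positive speed. The model is forced mean curvature flow in the plane: the boundary of a set moves with outer normal velocity
\begin{equation}\label{eq:motion}
 V=a(x,\nu)H+F(x,\nu),
\end{equation}
where $\nu$ is the normal, $H$ is the curvature, and $a\geq0$ and $F$ are stationary random fields with a finite range of dependence. The forcing may be negative, so parts of the interface can be pinned forever. One can therefore only hope for a lower bound on the speed which holds on large scales and disregards small holes.

Fischer and Ingmanns formulated such a bound, the \emph{effective minimum speed}, as a hypothesis for their homogenization theorem \cite{FI26a}. In \cite{FI26b} they derived it from a \emph{box criterion}. The criterion asks that, with probability above an explicit threshold, some non-shrinking set at one end of a thin box grows to the other end at average speed $v_0$. It is imposed for box lengths in a range $[r_0,r_1)$. We give a simpler proof of their theorem, with a stronger conclusion.

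\begin{theorem}[Informal main result]
Assume the box criterion, and let $h\geq r_0$ and $M\subset\R^2$. Outside an event of probability at most $C(1+\diam(M)/h)^2e^{-h/(12r_0)}$, every union of discs of radius $h$ with boundary in $M$ has a non-shrinking inner approximation which expands in $M$ on the scale $h$, at all times and up to small holes, with speed at least $10^{-5}v_0$.
\end{theorem}

The proof in \cite{FI26b} first transports the criterion to arbitrarily long boxes. This requires an induction over infinitely many scales, each with intermediate steps, in which a gain in probability is balanced against a loss of speed. The evolution is then followed cell by cell through a net of long boxes. Neither stage is needed here. We never build a longer box, and we never construct a long route for the evolution to follow. Instead we show that the front uses up good sites at a definite rate, and that a disc contains only so many of them.

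\subsection{Structure of the paper}
Section~\ref{s:lit} discusses earlier work and the ideas taken from it. Section~\ref{s:setting} contains the definitions, and Section~\ref{s:main} the precise theorem and an outline. The proof occupies Sections~\ref{s:pre}--\ref{s:speed}. Its external inputs are the standard facts on viscosity solutions and plane topology listed in Section~\ref{ss:facts}.

\subsection{Statement on AI use}
This paper, including its proofs, was produced by an AI model.

\section{Related literature}\label{s:lit}

\subsection{Depinning and the box criterion}
Ballistic motion through sparse Poisson obstacles was proved by Courte, Dondl and Ortiz \cite{CDO22}. Bodineau and Teixeira \cite{BT15} gave a criterion for positive speed of discrete interfaces.

The closest work is \cite{FI26b}, which contains the only earlier proof of the theorem that we know of. All definitions in Section~\ref{s:setting} come from \cite{FI26a,FI26b}. We also keep several local ideas of \cite{FI26b}, and prove them in the form we need:
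\begin{itemize}
\item a comparison argument which prevents the evolution from creating new components (Lemma~\ref{lem:stable}(b));
\item their `stitching lemma', of which Lemma~\ref{lem:box} is a version for the complement of the evolving set;
\item parallel boxes to gain independence, and oppositely oriented boxes to turn a corner;
\item the construction of a stable approximation by uniting small stable sets and filling in what they enclose.
\end{itemize}
What is different is the passage from one scale to all scales, in Lemmas~\ref{lem:good} and~\ref{lem:peierls} and Proposition~\ref{prop:count}.

\subsection{Waiting times for the G-equation}
Our counting argument is modeled on volume growth estimates for the G-equation, in which the reachable set gains area at a rate comparable to its perimeter. See Burago, Ivanov and Novikov \cite{BIN18} and Feldman \cite{Fel19}. Here both area and perimeter are measured by counting good sites, and a topological lemma replaces the isoperimetric inequality. Cooperman \cite{Coo21} obtained travel time bounds for the G-equation from percolation estimates.

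\subsection{Percolation theory}
An exponential bound is what one expects from the estimate of Antal and Pisztora \cite{AP96} on the chemical distance. The proof of Lemma~\ref{lem:peierls}, which thins out a long path and takes a union bound, is a classical Peierls argument; compare \cite{Kes86}. The connectedness of boundaries used in Lemma~\ref{lem:front} has a well-known lattice analogue \cite{DP96}.

\section{Setting and assumptions}\label{s:setting}

We write $B_r(x)$ for the open Euclidean disc, $B_r=B_r(0)$, and $|\cdot|_\infty$ for the maximum norm. A \emph{continuum} is a compact connected set.

\subsection{Coefficient fields and set evolutions}
Fix $C_{1A},C_{1F}>0$. Let $\Omega$ be the set of pairs $\omega=(A,F)$ of functions on $\R^2\times\Sone$ such that
\[
 A(x,e)=\sigma^2(x,e)(\mathrm{Id}-e\otimes e),\qquad
 \|\sigma\|_{C^{0,1}},\ \|A\|_{C^{0,1}}\leq C_{1A},\qquad \|F\|_{C^{0,1}}\leq C_{1F}.
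\]
The level-set equation for \eqref{eq:motion} with $a=\sigma^2$, understood in the viscosity sense, is
\begin{equation}\label{eq:ls}
 \partial_tu-\tr\Big(A\Big(x,\frac{\nabla u}{|\nabla u|}\Big)D^2u\Big)+F\Big(x,\frac{\nabla u}{|\nabla u|}\Big)|\nabla u|=0 .
\end{equation}
For closed $S\subset\R^2$, let $u_S$ be the solution with initial datum $\min\{1,\dist(\cdot,S)\}$. The evolution of $S$ is
\[
 \Rc_t(S)=\Rc^\omega_t(S):=\{x: u_S(x,t)\leq0\}.
\]
The closed set $S$ is \emph{stable} if $1-\chi_S$ is a time-independent supersolution of \eqref{eq:ls}.

For a closed rectangle $Q$, put $d=\dist(\cdot,Q)$ and $\theta=\min\{1,3d\}$. The \emph{restricted field} $\omega_Q=(A_Q,F_Q)$ is
\[
 A_Q:=\min\{1,3(1-d)_+\}^2A,\qquad F_Q:=(1-\theta)F-\theta\max\{C_{1F},6C_{1A}\}.
\]
It is determined by the values of $\omega$ over $Q+\ov B_1$, and
\begin{equation}\label{eq:restr}
 A_Q=A\ \text{ on }\{d\leq\tfrac23\},\qquad F_Q\leq F\ \text{ everywhere},\qquad F_Q<0\ \text{ on }\{d\geq\tfrac13\}.
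\end{equation}

\subsection{Assumptions on the environment}
Let $\F(U)$ be the $\sigma$-algebra on $\Omega$ generated by the evaluations $\omega\mapsto\omega(x,e)$ with $x\in U$ and $e\in\Sone$. We consider a probability measure $\Pm$ on $\F(\R^2)$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item \textbf{Stationarity.} Spatial translations preserve $\Pm$.
\item \textbf{Finite range of dependence.} $\F(U)$ and $\F(V)$ are independent whenever $U,V$ are Borel sets with $\dist(U,V)\geq1$.
\end{enumerate}

Given $q>1$ and $c_w,v_0>0$, put $w(r)=(r/c_w)^{1/q}$. A \emph{box of length $r$} is the image of $[0,w(r)]\times[-w(r),r]$ under a translation and a rotation by a multiple of $\pi/2$. Its \emph{starting square} and its \emph{target side} are the images of $[0,w(r)]\times[-w(r),0]$ and $[0,w(r)]\times\{r\}$. For such a box $Q$, let $E(Q)$ be the event that the starting square contains a set $Z$ which is stable for $\omega_Q$ and for which $\Rc^{\omega_Q}_{r/v_0}(Z)$ meets the target side.

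\begin{enumerate}
\item[\Pbox] \textbf{Box criterion.} There are $q,c_w,v_0$ as above, $r_0>0$ and $p_0\geq0$ such that
\begin{equation}\label{eq:crit}
 \Pm[E(Q)]\geq1-p_0
\end{equation}
for all boxes $Q$ of length $r\in[r_0,r_1)$, where $w(r_1)=r_0+2w(r_0)$, and such that
\begin{gather*}
 r_0\geq\max\Big\{3^qc_w,\ (24q)^{\frac q{q-1}}c_w^{-\frac1{q-1}}\Big\},\qquad
 k_0:=\Big\lfloor\frac{r_0}{12q\,w(r_0)}\Big\rfloor\geq2,\\
 p_0<\min\Big\{(6k_0^q)^{-\frac1{k_0-1}},\ e^{-2q/k_0}\Big\}.
\end{gather*}
\end{enumerate}
By (P1), it suffices to impose \eqref{eq:crit} on one box of each length and orientation, as is done in \cite{FI26b}. We use \eqref{eq:crit} only in the weak sense that $E(Q)$ contains a measurable set of probability at least $1-p_0$.

\subsection{The effective minimum speed}
Set $\vmax:=\max\{C_{1F},6C_{1A}\}+C_{1A}$.

\begin{definition}
Let $\omega\in\Omega$ and $h,c,v>0$.
\begin{enumerate}[label=(\roman*)]
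\item We write $S'\subset_hS$ if each component of $S^c$ that meets $S'$ is contained in $S+\ov B_h$.
\item A closed set $S$ has \emph{effective minimum speed $v$ on the scale $h$ in $M$} if
\[
 (\Rc_t(S)\cap M)+\ov B_h\subset_h\Rc_{t+h/v}(S)\qquad\text{for all }t\geq0.
\]
\item A \emph{stable $(h,c)$-approximation} of $S$ is a stable set $S_h$ with
\[
 \R^2\setminus(S^c+c\,\vmax B_h)\subset S_h\subset S\qquad\text{and}\qquad S\subset_h\Rc_{ch}(S_h).
\]
\item A set is \emph{$h$-fat} if it is a union of closed discs of radius $h$.
\end{enumerate}
\end{definition}

The relation $\subset_h$ is preserved under arbitrary unions on its left-hand side. The property to be proved is the following.

\begin{enumerate}
\item[\Pspeed] \textbf{Almost guaranteed effective minimum speed.} There are constants $h_0\geq1$ and $\vmin,\alpha,c_\circledcirc,C_\circledcirc,c_\F,c_s>0$, and events $E_h(M)$ for $h\geq h_0$ and $M\subset\R^2$, such that
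\begin{equation}\label{eq:goal}
 \Pm[E_h(M)]\geq1-C_\circledcirc\Big(1+\frac{\diam M}h\Big)^2\exp(-c_\circledcirc h^\alpha)
\end{equation}
and
\begin{enumerate}[label=($*$\roman*)]
\item $E_h(M)\in\F(M+c_\F\ov B_h)$;
\item $E_h(M_1)\supset E_h(M_2)$ if $M_1\subset M_2$;
\item for $\omega\in E_h(M)$, each $h$-fat set $S$ with $\partial S\subset M$ has a stable $(h,c_s)$-approximation with effective minimum speed $\vmin$ on the scale $h$ in $M$.
\end{enumerate}
\end{enumerate}

\section{Main result and strategy of the proof}\label{s:main}

\subsection{The main result}

\begin{theorem}[Main result]\label{thm:main}
Assume \textup{(P1)}, \textup{(P2)} and \Pbox. Then \Pspeed\ holds for every $\alpha\in(0,1]$, with
\[
 h_0=r_0,\quad \vmin=10^{-5}v_0,\quad c_\circledcirc=\frac1{12r_0},\quad C_\circledcirc=10^6,\quad c_\F=4,\quad c_s=\max\{\vmin^{-1},\vmax^{-1}\}.
\]
The bound \eqref{eq:crit} is needed only for boxes of length $r_0$.
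\end{theorem}

This contains \cite[Theorem~4.1]{FI26b}, which asserts \Pspeed\ with $h_0=r_0$ for $\alpha<(1-q^{-1})(1+q^{-2})$, a threshold smaller than one, and with a speed depending on $\alpha$. We have not optimized the numerical constants.

\subsection{Strategy of the proof}
Around each site of a lattice of mesh $r_0/3$ we place a square ring made of four rectangles. The site is good if each rectangle is traversed by boxes in both directions. There are three steps.
\begin{enumerate}
\item Once the evolving set crosses the ring of a good site, its complement no longer crosses that ring a time $3r_0/v_0$ later (Lemma~\ref{lem:good}).
\item The threshold in \Pbox\ makes a site good with probability at least $1-2^{-9}$. This is already enough for a Peierls estimate: up to an exponentially unlikely event, connected sets of diameter of order $h$ pass at least of order $h/r_0$ good sites (Lemma~\ref{lem:peierls}).
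\item As long as a disc of radius $3h$ contains pieces of diameter $h$ of both the set and its complement, it contains a long connected front between them. We record this front at intervals of $3r_0/v_0$. By (1), different records pass different good sites. The disc has only $O(h^2/r_0^2)$ sites, so by (2) there are $O(h/r_0)$ records, and they span a time $O(h/v_0)$ (Proposition~\ref{prop:count}).
\end{enumerate}

\section{Preliminaries}\label{s:pre}

In Sections~\ref{ss:facts} and~\ref{ss:stable}, the coefficient field is an element of $\Omega$ or a restriction of one.

\subsection{Standard facts}\label{ss:facts}
We use three basic properties of \eqref{eq:ls}, for which we refer to \cite{GGIS91,BSS93,Giga06}. An account for the present class of coefficients is given in \cite[Appendix~A]{FI26a}.
\begin{enumerate}[label=(V\arabic*)]
\item The solution $u_S$ exists, takes values in $[0,1]$, and is uniformly continuous on bounded time intervals. The function $(x,t)\mapsto1-\chi_{\Rc_t(S)}(x)$ is a supersolution.
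\item Let $V$ be a bounded open set or $\R^2$. Let $v$ be a bounded, uniformly continuous subsolution and $u$ a bounded, lower semicontinuous supersolution, both defined on $\ov V\times[0,T)$. If $v\leq u$ on $V\times\{0\}$ and on $\partial V\times[0,T)$, then $v\leq u$ on $V\times[0,T)$.
\item The lower semicontinuous envelope of the infimum of a uniformly bounded family of supersolutions is a supersolution.
\end{enumerate}
We also use three classical topological facts; see \cite{Kur68}, and also \cite{Sto49} for the last one.
\begin{enumerate}[label=(T\arabic*)]
\item In a closed rectangle, a continuum meeting two opposite sides intersects every path that joins the other two sides.
\item Each component of a compact metric space is the intersection of the open-and-closed sets containing it.
\item A closed disc is unicoherent: if it is the union of two continua, their intersection is connected.
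\end{enumerate}

Call a family of sets $(X_t)_{t\geq0}$ a \emph{subflow} if $1-\chi_{X_t}(x)$ is lower semicontinuous on $\R^2\times[0,\infty)$ and is a supersolution. Evolutions of closed sets are subflows, and so is a stable set viewed as a constant family.

\begin{lemma}[Comparison for sets]\label{lem:comp}
Let $(X_t)$ be a subflow, $S$ a closed set, $s\geq0$, and $V$ as in \textup{(V2)}. Suppose that $X_0\cap V\subset\Rc_s(S)$ and that $X_t\cap\partial V\subset\Rc_{s+t}(S)$ for $0\leq t<T$. Then $X_t\cap V\subset\Rc_{s+t}(S)$ for $0\leq t<T$.
\end{lemma}

\begin{proof}
Apply (V2) to $v(x,t)=u_S(x,s+t)$ and $u(x,t)=1-\chi_{X_t}(x)$.
\end{proof}

\subsection{Properties of stable sets}\label{ss:stable}
By (V3), a union of stable sets is stable if it is closed.

\begin{lemma}[Stable sets]\label{lem:stable}
Let $S$ be stable.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sets $\Rc_t(S)$ increase with $t$, and the closure of their union is stable.
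\item If $B$ is a closed disc and $t\geq0$, every component of $\Rc_t(S)\cap B$ meets $S\cup\partial B$.
\item The union $S'$ of $S$ with any collection of components of $S^c$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use Lemma~\ref{lem:comp} with $V=\R^2$. The choice $X_t=S$ shows that $S\subset\Rc_s(S)$ for all $s$. The choice $X_t=\Rc_t(S)$ then gives $\Rc_t(S)\subset\Rc_{s+t}(S)$. For the second claim, apply (V3) to the functions $1-\chi_{\Rc_{s+t}(S)}(x)$, $s\geq0$, whose infimum does not depend on $t$.

(b) Suppose not. By (T2) and compactness, some nonempty open-and-closed subset $P$ of $\Rc_t(S)\cap B$ misses $S\cup\partial B$. For small $\varepsilon>0$, the set $V=P+B_\varepsilon$ misses $S$ and its boundary misses $\Rc_t(S)$. By continuity of $u_S$, the compact set $\partial V$ also misses $\Rc_T(S)$ for some $T>t$. By (a), it misses the evolution at all earlier times too. Lemma~\ref{lem:comp}, comparing with the evolution of the empty set, gives $\Rc_t(S)\cap V=\emptyset$. This contradicts $P\neq\emptyset$.

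(c) The set $S'$ is closed, and $1-\chi_{S'}$ is locally constant on $S^c$. A test function that touches $1-\chi_{S'}$ from below at a point of $S$ also touches $1-\chi_S$ from below there.
\end{proof}

\subsection{Propagation along a single box}
From now on all boxes have length $r_0$, and we put
\[
 \tau:=r_0/v_0.
\]
Stability and evolution refer to the unrestricted field $\omega$ unless stated otherwise. The next lemma finds a curve-like set $K$ along the box whose points can remain uncovered only if they were recently still connected to the starting square.

\begin{lemma}[Tracing the complement backwards]\label{lem:box}
Let $\omega\in E(Q)$. There are a continuum $K$ and a stable set $W$ with $K\subset W\subset Q+B_1$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ meets the starting square and the target side of $Q$;
\item if $S$ is stable and $s\geq0$, each point of $K\setminus\Rc_{s+\tau}(S)$ is joined to the starting square by a path in $(Q+B_1)\setminus\Rc_s(S)$.
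\end{enumerate}
\end{lemma}

\begin{proof}
Take $Z$ as in the definition of $E(Q)$, and put $X_t=\Rc_t^{\omega_Q}(Z)$ and $W=\ov{\bigcup_tX_t}$.

We first confine these sets. Let $\psi\colon\R\to[0,1]$ be smooth and nondecreasing with $\{\psi=0\}=(-\infty,0]$. For $e\in\{\pm e_1,\pm e_2\}$ consider
\[
 v(x)=\psi\Big(x\cdot e-\max_{y\in Q}y\cdot e-\frac13\Big).
\]
Where $\nabla v\neq0$, the second-order term of the equation vanishes because $A_Q(x,e)e=0$, and $F_Q<0$ by \eqref{eq:restr}. Where $\nabla v=0$, also $D^2v=0$. So $v$ is a subsolution for $\omega_Q$, and (V2) gives $v\leq1-\chi_{X_t}$. Hence
\[
 W\subset Q+[-\tfrac13,\tfrac13]^2\subset Q+B_{1/2}.
\]
In a neighborhood of $W$ we thus have $A_Q=A$ and $F_Q\leq F$, so there a supersolution for $\omega_Q$ is a supersolution for $\omega$. Outside $W$ the functions $1-\chi_{X_t}$ and $1-\chi_W$ are constant. Consequently $(X_t)$ is a subflow for $\omega$. Likewise $W$, which is stable for $\omega_Q$ by Lemma~\ref{lem:stable}(a), is stable for $\omega$.

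Let $K$ be a component of $X_\tau$ that meets the target side. It meets $Z$ by Lemma~\ref{lem:stable}(b), applied to $\omega_Q$ and a large disc. This proves (a).

For (b), let $x\in K\setminus\Rc_{s+\tau}(S)$, and let $V$ be the component of the open set $(Q+B_1)\setminus\Rc_s(S)$ containing $x$. For all $t\geq0$ we have $X_t\cap\partial V\subset\Rc_s(S)\subset\Rc_{s+t}(S)$. If $V$ missed $Z=X_0$, Lemma~\ref{lem:comp} would give $x\in X_\tau\cap V\subset\Rc_{s+\tau}(S)$. So the path-connected set $V$ meets $Z$.
\end{proof}

\subsection{Measurability}

\begin{lemma}[Local events]\label{lem:meas}
For each box $Q$ there is an event $E'(Q)\in\F(Q+\ov B_1)$ with $E'(Q)\subset E(Q)$ and $\Pm[E'(Q)]\geq1-p_0$.
\end{lemma}

\begin{proof}
Under locally uniform convergence, $\Omega$ is a compact metrizable space by the Arzel\`a--Ascoli theorem, and its Borel $\sigma$-algebra is $\F(\R^2)$. By inner regularity, $E(Q)$ contains a $\sigma$-compact set $\Sigma$ with $\Pm[\Sigma]\geq1-p_0$. Let $\pi$ restrict a field to $(Q+\ov B_1)\times\Sone$. Then $\pi(\Sigma)$ is $\sigma$-compact in the space of continuous functions on this compact set, whose Borel $\sigma$-algebra is generated by the evaluations. Hence $E'(Q):=\pi^{-1}(\pi(\Sigma))$ belongs to $\F(Q+\ov B_1)$. Since $\pi(\omega)$ determines $\omega_Q$, we have $\Sigma\subset E'(Q)\subset E(Q)$.
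\end{proof}

\section{Building good sites from boxes of a single size}\label{s:good}

Put $w=w(r_0)$ and $\ell=r_0/3$. All we need from the numerical conditions in \Pbox\ is
\begin{equation}\label{eq:num}
 w\geq3,\qquad \ell\geq4k_0w\geq8w,\qquad p_0^{k_0}\leq2^{-6}.
\end{equation}
The first two are immediate. For the third, the inequality $\log s\leq s/e$ gives
\[
 k_0\log\frac{64}{6k_0}\leq\frac{64}{6e}<4<\log64.
\]
Thus $(6k_0)^{k_0}\geq64^{k_0-1}$, and $p_0^{k_0}\leq(6k_0)^{-k_0/(k_0-1)}\leq1/64$.

\subsection{Good sites}
A \emph{site} is a point $z\in\ell\Z^2$. Its \emph{cell} and its \emph{neighborhood} are the squares
\[
 O_z:=z+\big(-\tfrac\ell2-1,\tfrac\ell2+1\big)^2,\qquad N_z:=z+[-2\ell+1,2\ell-1]^2 .
\]
The cells are open and cover the plane, and $\diam N_z<6\ell$. The four \emph{lanes} of $z$ are the rectangle
\[
 z+\big[-\tfrac{3\ell}2,\tfrac{3\ell}2\big]\times\big[\tfrac\ell2+1,\tfrac{3\ell}2\big]
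\]
and its rotations about $z$ by multiples of $\pi/2$. They have length $r_0$ and width $\ell-1$, and they form a ring around $O_z$; see Figure~\ref{fig:ring}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\fill[black!10] (-3,1.1) rectangle (3,3);
\draw (-3,-3) rectangle (3,3);
\foreach \s in {-1.1,1.1}{\draw (-3,\s)--(3,\s); \draw (\s,-3)--(\s,3);}
\node at (0,0) {$O_z$};
\draw[->,thick] (-3.2,2.4)--(3,2.4); \fill (-3.3,2.25) rectangle (-3,2.55);
\draw[->,thick] (3.2,1.7)--(-3,1.7); \fill (3,1.55) rectangle (3.3,1.85);
\draw[red,thick] (0.2,1.1) .. controls (0.9,1.8) and (-0.6,2.3) .. (0.1,3);
\node[red,above] at (0.1,3) {$\gamma$};
\end{tikzpicture}
\caption{The four lanes of a site. The shaded lane is shown with one box in each direction (arrows, with black starting squares) and a short crossing $\gamma$.}
\label{fig:ring}
\end{figure}

For each lane and each of its two lengthwise directions, fix $2k_0$ parallel boxes. Their target sides lie on one short side of the lane, and their starting squares lie just beyond the other. We keep them at distance at least $3$ from each other and at least $1$ from the long sides. There is room for this because, by \eqref{eq:num},
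\[
 2k_0w+3(2k_0-1)+2\leq4k_0w-1\leq\ell-1.
\]
All these boxes satisfy $Q+\ov B_1\subset N_z$, since $w+2\leq\ell/2$.

The site $z$ is \emph{good} if each of these eight families contains a box $Q$ for which $E'(Q)$ occurs. Otherwise it is \emph{bad}. By (P2), the events within one family are independent. Therefore
\begin{equation}\label{eq:bad}
 \{z\text{ is bad}\}\in\F(N_z),\qquad \Pm[z\text{ is bad}]\leq8p_0^{2k_0}\leq2^{-9}.
\end{equation}

Call a set \emph{large} if it is connected and has diameter at least $6\ell$.

\begin{lemma}[The effect of a good site]\label{lem:good}
Let $z$ be good.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a stable set $W_z\subset N_z$ which intersects every large set that meets $O_z$.
\item Let $S$ be stable and $t\geq0$. If $\Rc_t(S)$ contains a large set that meets $O_z$, then $\R^2\setminus\Rc_{t+3\tau}(S)$ does not.
\end{enumerate}
\end{lemma}

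\begin{proof}
A \emph{short crossing} of a lane is a path in it that joins the two long sides. A \emph{long crossing} is a path in it that joins the two short sides. A closed set \emph{blocks} the lane if it meets every short crossing. We observe:
\begin{equation}\label{eq:block}
 \text{a closed set that blocks all four lanes intersects every large set that meets $O_z$.}
\end{equation}
Otherwise its open complement would contain a path from $O_z$ to the outside of the ring. Stop this path when it first hits the outer boundary of the ring, say on the top side. After its last visit to the line through the lower side of the top lane, it is a short crossing of that lane, a contradiction.

In each of the eight families choose a box for which $E'(Q)$ occurs, and take $K\subset W$ from Lemma~\ref{lem:box}. The set $Q+B_1$ lies in the infinite strip spanned by the lane, and $K$ has points on or beyond both short sides. So $K$ blocks the lane, by (T1) in the smallest rectangle that contains the lane and $K$ and has sides parallel to the axes. The union $W_z$ of the eight sets $W$ therefore satisfies (a).

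For (b) we first show, for every lane and every $s\geq0$:
\begin{equation}\label{eq:turn}
 \text{if a short crossing avoids $\Rc_{s+\tau}(S)$, then some long crossing avoids $\Rc_s(S)$.}
\end{equation}
Indeed, the short crossing $\gamma$ meets the continua $K$ of both boxes chosen in this lane. By Lemma~\ref{lem:box}(b), it is joined to both starting squares by paths in the strip that avoid $\Rc_s(S)$. The starting squares lie at opposite ends of the lane, so these two paths together with $\gamma$ contain a long crossing.

Now suppose that $\R^2\setminus\Rc_{t+3\tau}(S)$ contains a large set that meets $O_z$. By \eqref{eq:block}, some lane has a short crossing that avoids $\Rc_{t+3\tau}(S)$. A long crossing of a lane contains short crossings of both adjacent lanes. We can thus apply \eqref{eq:turn} to this lane with $s=t+2\tau$, to its two neighbors with $s=t+\tau$, and to the last lane with $s=t$. We obtain long crossings of all four lanes that avoid $\Rc_t(S)$. By (T1), their union blocks all four lanes. By \eqref{eq:block}, $\Rc_t(S)$ contains no large set that meets $O_z$.
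\end{proof}

\subsection{A Peierls estimate}
Let $h\geq8r_0=24\ell$, and put $n:=\lfloor h/(24\ell)\rfloor\geq h/(48\ell)$. A \emph{chain} is a sequence of sites $z_1,\dots,z_n$ with
\[
 |z_{i+1}-z_i|_\infty=4\ell\quad\text{for }i<n,\qquad |z_i-z_j|_\infty\geq4\ell\quad\text{for }i\neq j.
\]
Let $\Lambda_h(M)$ be the set of sites whose cells meet $M+\ov B_{3h}$. Then
\begin{equation}\label{eq:sites}
 \#\Lambda_h(M)\leq\Big(\frac{\diam M+6h}\ell+3\Big)^2\leq40\Big(\frac h\ell\Big)^2\Big(1+\frac{\diam M}h\Big)^2 .
\end{equation}
Our events for \Pspeed\ are
\[
 E_h(M):=\{\text{every chain in $\Lambda_h(M)$ contains at least $n/5$ good sites}\}.
\]

\begin{lemma}[Connected sets pass many good sites]\label{lem:peierls}
Let $h\geq8r_0$. The event $E_h(M)$ decreases with $M$, belongs to $\F(M+\ov B_{4h})$, and satisfies
\begin{equation}\label{eq:prob}
 \Pm[E_h(M)]\geq1-10^6\Big(1+\frac{\diam M}h\Big)^2e^{-h/(12r_0)}.
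\end{equation}
On $E_h(M)$, every connected set $\Gamma\subset M+\ov B_{3h}$ with $\diam\Gamma\geq h/4$ meets the cells of at least $h/(240\ell)$ good sites.
\end{lemma}

\begin{proof}
Monotonicity is clear. Measurability follows from \eqref{eq:bad}, since there are countably many chains and $\diam N_z<h$.

Along a chain the sets $N_{z_i}$ have mutual distance at least $2$, so the sites are bad independently of each other. By \eqref{eq:bad}, the probability that at least $4n/5$ of them are bad is at most $2^n2^{-36n/5}$. At most $32^{n-1}$ chains start at a given site. Using \eqref{eq:sites} and $h/\ell\leq48n$, we get
\[
 1-\Pm[E_h(M)]\leq\#\Lambda_h(M)\,\frac{2^{-6n/5}}{32}\leq2880\,n^2\,2^{-6n/5}\Big(1+\frac{\diam M}h\Big)^2.
\]
This implies \eqref{eq:prob}, because $n^22^{-n/5}\leq30$ and $2^{-n}\leq2\cdot2^{-h/(8r_0)}\leq2e^{-h/(12r_0)}$.

For the last claim, it suffices to find a chain all of whose cells meet $\Gamma$. There are two points of $\Gamma$ at $|\cdot|_\infty$-distance more than $h/6\geq4n\ell$. The cells form an open cover of the connected set $\Gamma$, and the sites of overlapping cells have $|\cdot|_\infty$-distance at most $\ell$. Hence there are sites $y_0,\dots,y_m$ whose cells meet $\Gamma$, with
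\[
 |y_{j+1}-y_j|_\infty\leq\ell,\qquad |y_m-y_0|_\infty\geq(4n-2)\ell.
\]
Put $z_1=y_0$. Given $z_i$ with $i<n$, let $z_{i+1}$ be the successor of the last $y_j$ with $|y_j-z_i|_\infty\leq3\ell$. It exists because $|y_m-z_i|_\infty\geq(4n-2)\ell-4(i-1)\ell\geq6\ell$. Then $|z_{i+1}-z_i|_\infty=4\ell$, and all later terms have distance at least $4\ell$ from $z_i$. So $z_1,\dots,z_n$ is a chain.
\end{proof}

\section{Deriving the effective minimum speed}\label{s:speed}

\subsection{Counting fronts}
We first show that a long front lies between any long piece of a set and any long piece of its complement.

\begin{lemma}[Existence of a long front]\label{lem:front}
Let $B$ be a closed disc, $Y\subset B$ a closed set, and $H$ a component of $B\setminus Y$. Suppose that $\diam H\geq h$ and that $Y$ has a connected subset of diameter at least $h$. Then $Y\cap\ov H$ contains a continuum $\Gamma$ with $\diam\Gamma\geq h/2$.
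\end{lemma}

\begin{proof}
We work in the relative topology of $B$, in which $H$ is open. Let $G$ be the component of $B\setminus H$ that contains the given subset of $Y$. It is a continuum with $\diam G\geq h$.

The set $B\setminus G$ is connected. Indeed, each of its components has a boundary point in $G$, so a component not containing $H$ could be added to $G$, contrary to maximality. By (T3), the nonempty set $\Gamma:=\partial G=G\cap\ov{B\setminus G}$ is a continuum. A point of $G\setminus\ov H$ has a connected neighborhood in $B\setminus H$ and is therefore interior to $G$. Hence $\Gamma\subset\ov H\setminus H\subset Y\cap\ov H$.

If $\diam\Gamma<h/2$, then $\Gamma$ lies in a closed disc $B'$ of diameter less than $h$. The set $B\setminus B'$ is connected, and it meets both $G$ and $H\subset B\setminus G$. It must then meet $\partial G=\Gamma$, a contradiction.
\end{proof}

\begin{proposition}[Large holes disappear in linear time]\label{prop:count}
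Let $h\geq8r_0$, $\omega\in E_h(M)$ and $x\in M$. Let $S$ be stable and $t\geq0$, and suppose that $\Rc_t(S)\cap\ov B_{3h}(x)$ has a connected subset of diameter at least $h$. Then
\[
 \ov B_h(x)\subset_h\Rc_{t+T}(S)\qquad\text{for all }T\geq10^5h/v_0.
\]
\end{proposition}

\begin{proof}
Put $B=\ov B_{3h}(x)$, and let $T\geq0$ be such that the relation fails. Then some component of $\R^2\setminus\Rc_{t+T}(S)$ contains a point $a\in\ov B_h(x)$ and also a closed disc of radius $h$. In particular, it contains a path $\gamma\subset\ov B_h(a)\subset B$ from $a$ to $\partial B_h(a)$.

For integers $0\leq j\leq T/(3\tau)$, let $Y_j=\Rc_{t+3\tau j}(S)\cap B$, and let $H_j$ be the component of $B\setminus Y_j$ that contains $\gamma$. Lemma~\ref{lem:front} gives continua
\[
 \Gamma_j\subset Y_j\cap\ov{H_j},\qquad\diam\Gamma_j\geq h/2.
\]
By Lemma~\ref{lem:peierls}, each $\Gamma_j$ meets the cells of at least $h/(240\ell)$ good sites, all of which belong to $\Lambda_h(\{x\})$.

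No good site is counted twice. Suppose that its cell meets both $\Gamma_i$ and $\Gamma_j$, where $i<j$. Being open, the cell also meets $H_j$. But $\Gamma_i$ is a large subset of $\Rc_{t+3\tau i}(S)$, and $H_j$ is a large subset of the complement of $\Rc_{t+3\tau(i+1)}(S)$. This contradicts Lemma~\ref{lem:good}(b).

Comparing with \eqref{eq:sites}, we obtain
\[
 \frac T{3\tau}\cdot\frac h{240\ell}\leq40\Big(\frac h\ell\Big)^2 .
\]
Since $\tau=3\ell/v_0$, this says $T\leq86400\,h/v_0<10^5h/v_0$.
\end{proof}

\subsection{Stable approximations and conclusion}

\begin{lemma}[A stable inner approximation]\label{lem:approx}
Let $h\geq8r_0$ and $\omega\in E_h(M)$. For every set $S$ with $\partial S\subset M$ there is a stable set $S_h$ such that
\[
 \{x:\dist(x,S^c)\geq h/2\}\subset S_h\subset S.
\]
\end{lemma}

\begin{proof}
Let $W$ be the union of the sets $W_z$ from Lemma~\ref{lem:good}(a) over all good sites $z$ with $N_z\subset S$. The union is locally finite, so $W$ is closed and stable. Let $S_h$ consist of $W$ and of those components of $W^c$ that are contained in $S$. Then $S_h\subset S$, and $S_h$ is stable by Lemma~\ref{lem:stable}(c).

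Suppose that $\dist(x,S^c)\geq h/2$ and $x\notin S_h$. Then a path in $W^c$ joins $x$ to $S^c$. It has a subpath $\gamma$ on which $\dist(\cdot,S^c)$ has range exactly $[h/4,h/2]$. Thus $\diam\gamma\geq h/4\geq6\ell$ and $\gamma\subset\partial S+\ov B_{h/2}$. By Lemma~\ref{lem:peierls}, $\gamma$ meets the cell of a good site $z$, and so it meets $W_z$. Since $\diam N_z<h/4$, we have $N_z\subset S$ and hence $W_z\subset W$. This contradicts $\gamma\subset W^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $h\geq r_0\geq1$, it suffices to treat $\alpha=1$. For $r_0\leq h<8r_0$ the right-hand side of \eqref{eq:goal} is negative, and we take $E_h(M)=\emptyset$. For $h\geq8r_0$, Lemma~\ref{lem:peierls} gives \eqref{eq:goal}, ($*$i) and ($*$ii).

To prove ($*$iii), let $\omega\in E_h(M)$, let $S$ be $h$-fat with $\partial S\subset M$, and take $S_h$ from Lemma~\ref{lem:approx}. We claim that
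\begin{equation}\label{eq:final}
 \ov B_h(x)\subset_h\Rc_{t+T}(S_h)\qquad\text{for }t\geq0,\quad T\geq h/\vmin,\quad x\in\partial S\cup(\Rc_t(S_h)\cap M).
\end{equation}
By Proposition~\ref{prop:count}, we only need a connected subset of $\Rc_t(S_h)\cap\ov B_{3h}(x)$ of diameter at least $h$.
\begin{itemize}
\item If $\ov B_h(x)$ meets $S$, then it meets a disc $\ov B_h(y)\subset S$. The disc $\ov B_{h/2}(y)$ lies in $S_h\cap\ov B_{3h}(x)$ and is such a subset.
\item If $\ov B_h(x)$ misses $S$, then $x\in\Rc_t(S_h)$. By Lemma~\ref{lem:stable}(b), the component of $\Rc_t(S_h)\cap\ov B_h(x)$ that contains $x$ reaches $\partial B_h(x)$ and is such a subset.
\end{itemize}
This proves \eqref{eq:final}.

Taking $T=h/\vmin$ and the union over $x\in\Rc_t(S_h)\cap M$ shows that $S_h$ has effective minimum speed $\vmin$ on the scale $h$ in $M$. Taking $t=0$, $T=c_sh$ and the union over $x\in\partial S$ gives
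\[
 S\subset S_h\cup(\partial S+\ov B_h)\subset_h\Rc_{c_sh}(S_h).
\]
Finally, $\R^2\setminus(S^c+c_s\vmax B_h)\subset S_h$ by Lemma~\ref{lem:approx}, because $c_s\vmax\geq1$. So $S_h$ is a stable $(h,c_s)$-approximation of $S$.
\end{proof}

\end{document}
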